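\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathrel{\mathcal{R}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\Cat}{\mathrm{Cat}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{computation}[equation]{Computation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Staircases and $N_\infty$ operads for $C_{qp^n}$ and $D_{p^n}$}
\author{Claude}
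\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the recursions of Balchin, MacBrough, and Ormsby that count $N_\infty$ operads for the groups $D_{p^n}$ and $C_{qp^n}$. A transfer system on $[1]\times[n]$ is determined by its verticals and its restrictions to three chains, and both recursions then follow from one lemma about chains. We also prove their conjecture on maximally extendable transfer systems.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We write $C_{qp^n}$ for the cyclic group of order $qp^n$, where $p\neq q$ are primes, and $D_{p^n}$ for the dihedral group of order $2p^n$, where $p$ is an odd prime. The chain $\{0<1<\dots<n\}$ is denoted $[n]$, and $[-1]$ is empty.

The $N_\infty$ operads of Blumberg--Hill~\cite{BH} are classified up to homotopy by transfer systems~\cite{BBR,Rubin}. For $C_{p^n}$ these live on $[n]$, and Balchin--Barnes--Roitzheim~\cite{BBR} counted them by cutting the chain at a pivot element. For $C_{qp^n}$ they live on $[1]\times[n]$, and those for $D_{p^n}$ correspond to the \emph{liftable} systems on the same lattice~\cite{BMOlift}. The main theorems of Balchin--MacBrough--Ormsby~\cite[Theorems 3.12 and 4.3]{BMO} are recursions for these two families.

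The proof in~\cite{BMO} develops a suggestion of Hill and cuts the lattice at its minimal fibrant element. For liftable systems, four positions of that element are examined separately. For general systems one position is left over. It is settled by following three statistics through the duality of~\cite{FOOQW}, which rests on the theory of weak factorization systems. To run the recursions, one evaluates an auxiliary term $|\Tam(n,k)|$ using the refined enumeration of Tamari intervals in~\cite{BMFPR}. We know of no other proof.

Our argument passes from the lattice to chains before making any cut. In Section~\ref{sec:stair} we attach to each transfer system a \emph{staircase}: the chain which follows the bottom row as long as there are vertical arrows, and the top row afterwards. The restrictions to the top row, the staircase, and the bottom row are nested, and we determine exactly which nested triples occur. The diagonal arrows play no further part.

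In Section~\ref{sec:enum} we cut such a triple at the pivot of its middle term. This one operation covers every position of the minimal fibrant element, for both groups, and gives the theorems of~\cite{BMO} as Theorem~\ref{thm:main}. The resulting recursion~\eqref{eq:master} is visibly symmetric, so duality is not needed. It also computes $|\Tam(n,k)|$ as a boundary case, so the enumeration of Tamari intervals is not needed either. The proof uses only the definition of a transfer system.

Section~\ref{sec:max} is a supplement, in which we deduce the conjecture of~\cite[\S 6]{BMO} on maximally extendable transfer systems.

\section{Transfer systems and a staircase construction}\label{sec:stair}

We first fix terminology, most of which comes from~\cite{BMO}.

\begin{defn}
A \emph{transfer system} on a finite lattice is a partial order $\cR$, contained in $\leqslant$, such that $u\RR v$ and $w\leqslant v$ imply $(u\wedge w)\RR w$. We call this \emph{pulling back along $w$}, and we call the pairs in $\cR$ \emph{arrows}. An element is \emph{fibrant} if it has an arrow to the maximum.
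\end{defn}

For a system $S$ on a chain, the pullback axiom says only that arrows can be \emph{shortened}: $i\,S\,j$ and $i\leqslant h\leqslant j$ imply $i\,S\,h$. The empty chain carries one transfer system. Since chains are closed under meets, the restriction of a transfer system to any chain is a transfer system.

\begin{defn}
Let $S$ be a transfer system on a finite chain $K$. An element $i$ is \emph{stationary} if there is no arrow $c\,S\,d$ with $c\leqslant i<d$, and \emph{extendable} if $i\,S\,\max K$. We write $\st(S)$ and $\ex(S)$ for the numbers of such elements. If $K$ is nonempty, then $\max K$ has both properties, and we call the least extendable element the \emph{root} of $S$.
\end{defn}

Now let $\cR$ be a transfer system on $[1]\times[n]$. Put
\[
V=\{i : (0,i)\RR(1,i)\},\qquad
\gamma(i)=\begin{cases}(0,i)& i\in V,\\ (1,i)& i\notin V.\end{cases}
\]
Pulling back the vertical arrow at $i\in V$ along $(1,h)$, for $h\leqslant i$, shows that $V$ is an initial segment of $[n]$. Hence $\gamma(0)<\dots<\gamma(n)$ is a chain, the \emph{staircase} of $\cR$. It is shaded below for $n=4$ and $V=\{0,1\}$.
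\[
\begin{tikzpicture}
\draw[line width=7pt,black!20,line cap=round,line join=round] (0,0)--(1,0)--(2,1)--(4,1);
\foreach \i in {0,...,4}{\fill (\i,0) circle (2pt); \fill (\i,1) circle (2pt);}
\foreach \i in {0,1}{\draw[->] (\i,0.15)--(\i,0.85);}
\node[left] at (-0.3,0) {$(0,0)$};
\node[right] at (4.3,1) {$(1,4)$};
\end{tikzpicture}
\]
Restricting $\cR$ to the top row, the staircase, and the bottom row gives three transfer systems on $[n]$:
\[
i\,U\,j\iff(1,i)\RR(1,j),\quad
i\,M\,j\iff\gamma(i)\RR\gamma(j),\quad
i\,B\,j\iff(0,i)\RR(0,j).
\]

\begin{defn}
A \emph{flag} on a finite chain $K$ is a tuple $(V;U,M,B)$, where $V$ is an initial segment of $K$ and $U\subseteq M\subseteq B$ are transfer systems on $K$, such that
\begin{enumerate}[(F1)]
\item $B$ and $M$ agree on $V$;
\item $U$ and $M$ agree on $K\smallsetminus V$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:stair}
The map $\cR\mapsto(V;U,M,B)$ is a bijection from transfer systems on $[1]\times[n]$ to flags on $[n]$. If $n\geqslant0$ and $b$ is the root of $M$, then $\gamma(b)$ is the unique minimal fibrant element of $\cR$.
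\end{prop}

\begin{proof}
Conditions (F1) and (F2) hold by the shape of the staircase, and pulling back along $(0,j)$ gives $M\subseteq B$. Since $\gamma(j)\RR(1,j)$ for every $j$, we have
\begin{equation}\label{eq:key}
\gamma(i)\RR(1,j)\iff i\,M\,j,
\end{equation}
by pulling back along $\gamma(j)$ in one direction and composing in the other. If $i\,U\,j$ then $\gamma(i)\RR(1,i)\RR(1,j)$, so $U\subseteq M$. Thus we have a flag. An arrow $(0,i)\RR(1,j)$ pulls back along $(1,i)$ to give $i\in V$, so \eqref{eq:key} yields
\begin{equation}\label{eq:diag}
(0,i)\RR(1,j)\iff i\in V\text{ and }i\,M\,j.
\end{equation}
The flag therefore determines $\cR$. By \eqref{eq:key}, $\gamma(b)$ is fibrant. If $(a,i)$ is fibrant, then $\gamma(i)\RR(a,i)$, because $a=0$ forces $i\in V$. Hence $i\,M\,n$, and $\gamma(b)\leqslant\gamma(i)\leqslant(a,i)$.

Conversely, given a flag, define $\cR$ by $U$ on the top row, $B$ on the bottom row, and \eqref{eq:diag} between them. A composite $(0,i)\RR(1,j)\RR(1,h)$ lies in $\cR$ because $U\subseteq M$. In a composite $(0,i)\RR(0,j)\RR(1,h)$ we have $i,j\in V$, so $i\,M\,j\,M\,h$ by (F1). Thus $\cR$ is transitive.

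Next we pull back $(a,i)\RR(c,j)$ along $(e,h)\leqslant(c,j)$. If $h\geqslant i$, we need $(a\wedge e,i)\RR(e,h)$. This is shortening in $U$, $M$, or $B$ when $e=c$, and shortening in $B\supseteq M\supseteq U$ when $e<c$. If $h<i$, we need $(a\wedge e,h)\RR(e,h)$. This is trivial unless $a=0$ and $e=c=1$, in which case $i\in V$ and so $h\in V$. Hence $\cR$ is a transfer system. Its verticals are $V$, and its restriction to the staircase is $M$ by (F1), (F2), and \eqref{eq:diag}.
\end{proof}

From now on we identify transfer systems on $[1]\times[n]$ with flags. Once $V$ and $M$ are fixed, $U$ and $B$ are chosen independently, and the next lemma lists the candidates.

\begin{lemma}\label{lem:chain}
Let $b\in[n]$, $I=[0,b-1]$, and $J=[b+1,n]$. Below, symbols with subscript $I$ or $J$ denote transfer systems on that chain.
\begin{enumerate}[(a)]
\item The transfer systems on $[n]$ with root $b$ are the relations
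\[
M=M_I\cup M_J\cup\bigl(\{b\}\times[b,n]\bigr).
\]
\item For such an $M$, the transfer systems $U\subseteq M$ are the relations
\[
U=U_I\cup U_J\cup\bigl(\{b\}\times[b,d]\bigr),
\]
where $U_I\subseteq M_I$, $U_J\subseteq M_J$, and $d$ is either $b$ or a stationary element of $U_J$. We have $\st(U)=\st(U_I)+1+u$, where $u$ takes each of the values $0,\dots,\st(U_J)$ once as $d$ varies, and $u=0$ for $d=n$.
\item For such an $M$, the transfer systems $B\supseteq M$ are the relations
\[
B=B_I\cup B_J\cup\bigl((E\cup\{b\})\times[b,n]\bigr),
\]
where $B_I\supseteq M_I$, $B_J\supseteq M_J$, and $E$ consists of the first $e$ extendable elements of $B_I$, for some $0\leqslant e\leqslant\ex(B_I)$. We have $\ex(B)=\ex(B_J)+1+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shortening $b\,M\,n$ gives all the arrows out of $b$. An arrow from $i\in I$ to $[b,n]$ would give $i\,M\,b\,M\,n$, contrary to the choice of $b$. Conversely, the displayed relation is transitive, is closed under shortening, and has root $b$.

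(b) By (a) and shortening, $U$ has the displayed form for some $d\in[b,n]$. A relation of this form is closed under shortening. It is transitive exactly when no arrow of $U_J$ starts in $[b+1,d]$ and ends beyond $d$, which is the stated condition on $d$. The stationary elements of $U$ are those of $U_I$, the element $d$, and those of $U_J$ that exceed $d$. Let $u$ count the last kind.

(c) For $i\in I$ and $j\geqslant b$, shortening and transitivity show that $i\,B\,j$ if and only if $i\,B\,b$. So $B$ has the displayed form for some $E\subseteq I$. A relation of this form is closed under shortening exactly when all elements of $E$ are extendable in $B_I$. It is transitive exactly when $i\,B_I\,i'$ and $i'\in E$ imply $i\in E$. If $i'$ is extendable in $B_I$, then the $i$ with $i\,B_I\,i'$ are precisely the extendable $i\leqslant i'$. The two conditions therefore say that $E$ is an initial segment of the extendable elements. The extendable elements of $B$ are those in $E$, the element $b$, and those of $B_J$.
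\end{proof}

\begin{remark}
The root is the pivot of~\cite{BBR}, and (a) is the $\odot$ decomposition of that paper. Parts (b) and (c) express in terms of transfer systems the recursions of Ch\^atel--Pons~\cite[Theorem 1.2]{CP} for the binary trees below and above a given tree in the Tamari order. The case $V=[n]$ of the bijection in Proposition~\ref{prop:stair} is the description by Tamari intervals in~\cite[\S 5]{BMO}.
\end{remark}

\section{Enumerating transfer systems for $D_{p^n}$ and $C_{qp^n}$}\label{sec:enum}

These are the sets counted in~\cite{BMO}.

\begin{defn}
Let $T(n)$ be the set of transfer systems on $[1]\times[n]$. Let $L(n)\subseteq T(n)$ consist of the \emph{liftable} ones, in which $(1,i)\RR(1,j)$ with $i<j$ forces $(0,i)\RR(1,i)$. For $X\in\{L,T\}$, let $X(n,k,\ell)\subseteq X(n)$ consist of the systems with $\st(U)=k$ and $\ex(B)=\ell$, and let $X(n,k,\ell,(a,b))$ consist of those among them with minimal fibrant element $(a,b)$. Finally, $\Tam(n,k)$ is the set of systems with $(0,n)\RR(1,n)$ and $\st(U)=k$.
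\end{defn}

These sets are empty for $n\geqslant0$ unless $1\leqslant k,\ell\leqslant n+1$. The set $X(-1)$ consists of the empty system, so $|X(-1,0,0)|=1$. This is the initial value of the recursions.

Give a flag on $K$ the \emph{type} $(|V|,|K\smallsetminus V|)$ and the \emph{weight} $x^{\st(U)}y^{\ex(B)}$. Let $P_{r,s}(x,y)$ be the total weight of the flags of type $(r,s)$ on $[r+s-1]$, and let $Q_{r,s}(x,y)$ be that of the liftable ones. Then $P_{0,0}=Q_{0,0}=1$, and
\begin{equation}\label{eq:tam}
P_{b,0}(x,1)=\sum_i|\Tam(b-1,i)|\,x^i\qquad(b>0).
\end{equation}
We use the linear operators
\[
\Delta_x(x^ky^\ell)=(1+x+\dots+x^k)\,y^\ell,\qquad
\Delta_y(x^ky^\ell)=x^k(1+y+\dots+y^\ell),
\]
which are familiar from the study of Tamari intervals~\cite{Chapoton,BMFPR,CP}.

\begin{prop}\label{prop:cut}
Let $r,s\geqslant 0$ and $n=r+s-1\geqslant0$. The minimal fibrant element of a system of type $(r,s)$ is either $(0,b)$ with $0\leqslant b<r$, or $(1,n-c)$ with $0\leqslant c<s$. The total weights of these classes are the respective summands in
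\begin{equation}\label{eq:master}
P_{r,s}=\sum_{b=0}^{r-1}xy\,P_{b,0}(x,1)\,\Delta_xP_{r-1-b,\,s}
\;+\;\sum_{c=0}^{s-1}xy\,P_{0,c}(1,y)\,\Delta_yP_{r,\,s-1-c}.
\end{equation}
The same holds for liftable systems, with $Q$ in place of $P$ on the left and after each $\Delta$, and with only the term $c=0$ of the second sum.
\end{prop}

\begin{proof}
The first claim follows from Proposition~\ref{prop:stair}. Fix $V=[r-1]$ and the root $b$ of $M$, and compare the three displays in Lemma~\ref{lem:chain}. Conditions (F1) and (F2) hold if and only if they hold on $I$ and on $J$, and in addition
\[
E=\varnothing\ \text{ if }b\in V,\qquad d=n\ \text{ if }b\notin V.
\]
A flag with root $b$ thus amounts to a flag on $I$, a flag on $J$, and integers $0\leqslant u\leqslant\st(U_J)$ and $0\leqslant e\leqslant\ex(B_I)$, where $e=0$ if $b\in V$ and $u=0$ if $b\notin V$. Its weight is
\[
xy\cdot x^{\st(U_I)+u}\,y^{\ex(B_J)+e}.
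\]
If $b\in V$, the two smaller flags have types $(b,0)$ and $(r-1-b,s)$, and summing over them and over $u$ gives the $b$-th term of the first sum. If $b=n-c\notin V$, they have types $(r,s-1-c)$ and $(0,c)$, and summing over them and over $e$ gives the $c$-th term of the second sum.

A flag is liftable when all non-identity arrows of $U$ start in $V$. If $b\in V$, this says that the flag on $J$ is liftable. If $b\notin V$, then $b\,U\,n$, so it says that $b=n$ and the flag on $I$ is liftable.
\end{proof}

The theorems of Balchin, MacBrough, and Ormsby now follow by comparing coefficients.

\begin{theorem}[{\cite[Theorems 3.12 and 4.3]{BMO}}]\label{thm:main}
Let $n\geqslant0$, $1\leqslant k,\ell\leqslant n+1$, $b\in[n]$, and $X\in\{L,T\}$. Then
\begin{align*}
|X(n,k,\ell,(0,0))|&=\sum_{k'=k-1}^{n}|X(n-1,k',\ell-1)|, \tag{i}\\
|X(n,k,\ell,(0,b))|&=\sum_{i=0}^{k}|\Tam(b-1,i)|\cdot|X(n-b,k-i,\ell,(0,0))|\quad(b>0), \tag{ii}\\
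|L(n,k,\ell,(1,n))|&=\sum_{\ell'=\ell-1}^{n}|L(n-1,k-1,\ell')|, \tag{iii}\\
|L(n,k,\ell,(1,b))|&=0\quad(b<n), \tag{iv}\\
|T(n,k,\ell,(1,b))|&=|T(n,\ell,k,(0,n-b))|. \tag{v}
\end{align*}
Moreover, $|X(n)|$ is the sum of $|X(n,k,\ell,(a,b))|$ over all $1\leqslant k,\ell\leqslant n+1$ and $(a,b)\in[1]\times[n]$.
\end{theorem}

\begin{proof}
Write $X_n$ for the total weight of $X(n)$, and $X_n^{(a,b)}$ for that of its members with minimal fibrant element $(a,b)$. Summing Proposition~\ref{prop:cut} over the types with $r+s=n+1$ gives
\[
X_n^{(0,b)}=P_{b,0}(x,1)\cdot xy\,\Delta_xX_{n-b-1},\qquad
L_n^{(1,n)}=xy\,\Delta_yL_{n-1},\qquad
L_n^{(1,b)}=0\quad(b<n).
\]
The coefficients of $x^ky^\ell$ in the first identity with $b=0$, and in the other two, are (i), (iii), and (iv). The first identity also gives $X_n^{(0,b)}=P_{b,0}(x,1)\,X_{n-b}^{(0,0)}$, which is (ii) by \eqref{eq:tam}.

Exchanging $(r,x)$ with $(s,y)$ exchanges the two sums in \eqref{eq:master}, so $P_{r,s}(x,y)=P_{s,r}(y,x)$ by induction on $r+s$. Swapping $x$ and $y$ therefore turns the $c$-th term of the second sum for type $(r,s)$ into the $c$-th term of the first sum for type $(s,r)$. Summing over types gives $T_n^{(1,n-c)}(x,y)=T_n^{(0,c)}(y,x)$, which is (v). The last assertion holds because the sets in question partition $X(n)$.
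\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} computes the numbers of homotopy classes of $N_\infty$ operads for $D_{p^n}$ and $C_{qp^n}$, namely $|L(n)|$ and $|T(n)|$.
\end{corollary}

\begin{proof}
For a finite group $G$, these classes are in bijection with $G$-transfer systems~\cite{BBR,Rubin}. For $C_{qp^n}$ these are the transfer systems on the subgroup lattice $[1]\times[n]$, and for $D_{p^n}$ they are in bijection with $L(n)$ by~\cite[\S 4]{BMOlift}.
\end{proof}

\begin{computation}
The recursion~\eqref{eq:master} needs no input beyond $P_{0,0}=1$. By \eqref{eq:tam}, its case $s=0$ supplies the numbers $|\Tam(n,k)|$, so their closed formula in~\cite[\S 5]{BMO} is not required. The table lists the first values for $r+s=n+1$, in the order $s=0,\dots,n+1$. The totals agree with those in~\cite{BMO}.
\[
\begin{array}{|c|c|c|c|c|}
\hline
n & Q_{r,s}(1,1) & |L(n)| & P_{r,s}(1,1) & |T(n)|\\ \hline
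0 & 1,\ 1 & 2 & 1,\ 1 & 2\\
1 & 3,\ 4,\ 2 & 9 & 3,\ 4,\ 3 & 10\\
2 & 13,\ 21,\ 17,\ 5 & 56 & 13,\ 21,\ 21,\ 13 & 68\\
3 & 68,\ 126,\ 135,\ 73,\ 14 & 416 & 68,\ 126,\ 156,\ 126,\ 68 & 544\\ \hline
\end{array}
\]
\end{computation}

\section{Maximally extendable transfer systems and rooted subtrees}\label{sec:max}

A system in $T(n)$ is \emph{maximally extendable} if $\ex(B)=n+1$, that is, if $B$ is the whole order on $[n]$. Let $\mathfrak A_m$ be the number of pairs consisting of a rooted planar tree with $m$ nodes and a subtree containing its root. The sequence begins $1,2,7,29,131$ and was studied by Ruskey~\cite{Ruskey} and Klazar~\cite{Klazar}. The first assertion below is the conjecture of~\cite[\S 6]{BMO}. We are not aware of an earlier proof.

\begin{theorem}
For $n\geqslant0$, there are $\mathfrak A_{n+2}$ maximally extendable systems in $T(n)$. Those with $\st(U)=k$ are equinumerous with the pairs in which the root of the tree has $k$ children.
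\end{theorem}

\begin{proof}
Let $\Phi_m(x)$ be the coefficient of $y^m$ in $\sum_{r+s=m}P_{r,s}$, and put $\Phi=\sum_{m\geqslant 0}\Phi_mt^m$. Let $\mathcal C=\sum_{c\geqslant0}\Cat(c)\,t^c$ be the Catalan series. Each $P_{r,s}$ has degree at most $r+s$ in $y$, and we extract this top coefficient from \eqref{eq:master}. In the first sum only $b=0$ contributes. In the second, $\Delta_y$ preserves the top coefficient. The coefficient of $y^c$ in $P_{0,c}(1,y)$ counts flags with $V$ empty, $B$ the whole order, and $U=M$ arbitrary. By Lemma~\ref{lem:chain}(a) there are $\Cat(c)$ of these. Hence
\begin{equation}\label{eq:max}
\Phi=1+tx\,(\Delta_x\Phi+\mathcal C\,\Phi),
\end{equation}
and this equation determines $\Phi$ one power of $t$ at a time.

Let $\Psi(t,x)$ count the pairs, with $t$ marking the non-root nodes of the tree and $x$ the children of its root. We use the standard decomposition at the root, as in~\cite{Klazar}. Each branch either meets the subtree or misses it, so $\Psi=1/(1-xw)$ with $w=t\,\Psi(t,1)+t\,\mathcal C$. Then
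\[
\Delta_x\Psi=\sum_{j\geqslant0}x^j\sum_{k\geqslant j}w^k=\Psi(t,1)\,\Psi,
\]
so $1+tx(\Delta_x\Psi+\mathcal C\,\Psi)=1+xw\Psi=\Psi$. Thus $\Psi$ satisfies \eqref{eq:max}, and $\Phi=\Psi$. Now compare the coefficients of $t^{n+1}x^k$.
\end{proof}

\end{document}
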